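# A short proof that the order of the Ruelle zeta function at zero jumps near hyperbolic 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cekić, Delarue, Dyatlov and Paternain proved that the order at zero of the Ruelle zeta function of a closed hyperbolic 3-manifold changes from $4-2b_1$ to $4-b_1$ under generic conformal perturbations. We give a short proof of both values. A descending induction replaces their pushforward identity and its regularization. A dimension count replaces their analysis of resonant 2-forms and 3-forms.

## 1. Introduction

For a negatively curved metric $g$ on a closed manifold, the Ruelle zeta function is
$$\zeta_g(\lambda)=\prod_\gamma\bigl(1-e^{i\lambda T_\gamma}\bigr),\qquad \operatorname{Im}\lambda\gg1,$$
where $\gamma$ runs over the primitive closed geodesics and $T_\gamma$ is the length. It continues meromorphically to $\mathbb C$ [GLP, DZ1]. Let $m_R(g)$ be its order of vanishing at $0$.

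**Theorem 1.** *Let $(\Sigma,g_0)$ be a compact connected oriented hyperbolic 3-manifold, and let $b=b_1(\Sigma)$.*

1. *$m_R(g_0)=4-2b$.*
2. *There is an open dense set $\mathscr O\subset C^\infty(\Sigma;\mathbb R)$ such that for each $a\in\mathscr O$ there is $\varepsilon>0$ with $m_R(e^{-2\tau a}g_0)=4-b$ for $0<|\tau|<\varepsilon$.*

**Previous work.** Part 1 is due to Fried [Fr], who used the Selberg trace formula. The corresponding resonance multiplicities were computed in [DGRS]. Part 2 is the main result of Cekić, Delarue, Dyatlov and Paternain [CDDP]. It contrasts with the case of surfaces, where the order is topological [DZ2].

Humbert and Tao [HT] extended the value $4-b$ to an open dense subset of the connected component of $g_0$ in the space of Anosov metrics. Becker and Lawton [BL] used the underlying splitting of resonances in their work on Fried's conjecture. Both papers take [CDDP] as an input, and I know of no other proof of part 2.

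**What is new.** The contribution of this paper is the proof, which is simpler in four places.

- **Nonvanishing of the first variation (§3).** This is the main difficulty. In [CDDP, §5] it rests on an exact pushforward identity, whose proof needs a Sobolev regularity bound from radial estimates, bounds for spherical convolution operators, and a regularization argument. We use only that a distribution on a compact manifold has finite order, followed by a descending induction. The topological argument of [CDDP, Appendix A] is replaced by the Gauss and Codazzi equations.
- **The hyperbolic metric (§4).** One Casimir operator gives semisimplicity in degree one and the required bound in degree two. No trace formula is used.
- **Higher degrees (Lemma 2 and Proposition 7).** A dimension count gives $m_R=4-m_1$ along every small deformation, generic or not. Here $m_1$ is the multiplicity of the zero resonance on horizontal 1-forms.
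- **The first variation (§5).** It is read off from an exact Stokes identity, without differentiating the resolvent.

From [CDDP] I keep the first-variation strategy, the form $\psi$, the Hodge decomposition at infinity, the reduction to harmonic forms of constant length, and the rank argument in §6. Everything needed about these is proved here. The use of horocyclic operators and boundary values follows [DFG, KW].

Beyond textbook material, we quote only four general facts about Anosov flows, stated in §2, and the ergodicity of the frame flow of a closed hyperbolic manifold [Mo].

## 2. Background and a dimension count

Let $\pi:M\to\Sigma$ be the unit tangent bundle of $g_0$. Since $\Sigma$ is parallelizable, $M\cong\Sigma\times S^2$. Hence
$$H^1(M)=\pi^*H^1(\Sigma),\qquad b_1(M)=b,\qquad b_2(M)=b+1.$$
Rescaling vectors identifies $M$ with the unit tangent bundle of any negatively curved metric $g$. The geodesic flow $\varphi_t$ of $g$ is then an Anosov flow on $M$, generated by the Reeb field $X$ of a contact form $\alpha$. Let $E_u^*$ and $E_s^*$ be the annihilators of $\mathbb RX\oplus E_u$ and $\mathbb RX\oplus E_s$.

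A *$k$-current* is a complex $k$-form with distributional coefficients. Write $\mathcal D'_{E_u^*}$ for the currents with wavefront set in $E_u^*$. Two currents can be multiplied if their wavefront sets lie in subbundles that meet only at zero. The Leibniz rule and Stokes' theorem then hold, by smooth approximation [Hö, §8.2].

Call $u$ *horizontal* if $\iota_Xu=0$. Horizontal 5-currents vanish. On horizontal currents, $d\alpha\wedge$ is an isomorphism from degree 1 to degree 3, and $(d\alpha)^2\wedge$ is an isomorphism from degree 0 to degree 4. For a horizontal 1-current $u$ we have $\iota_X(\alpha\wedge d(\alpha\wedge u))=d\alpha\wedge u$, so
$$d(\alpha\wedge u)=0\ \Longrightarrow\ u=0. \tag{1}$$

**Fact 1** ([FS], [DZ1, §3], [DZ2, §2]). The operator $f\mapsto\int_0^\infty e^{-st}\varphi_{-t}^*f\,dt$, from smooth forms to currents, continues meromorphically to $s\in\mathbb C$. Its poles are called resonances. Its residue at $s_0$ extends to a continuous finite-rank projection on $\mathcal D'_{E_u^*}$, with range
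$$\{u\in\mathcal D'_{E_u^*}:(\mathcal L_X+s_0)^\ell u=0\text{ for some }\ell\}.$$

Let $K^k$ be this range for $s_0=0$ in degree $k$. Let $R^k$ be its horizontal subspace, and put $m_k=\dim R^k$. Then
$$K^k=R^k\oplus\alpha\wedge R^{k-1},\qquad m_3=m_1,\qquad m_4=m_0.$$

**Fact 2** ([DZ1, (2.5) and §4]). $m_R(g)=\sum_{k=0}^4(-1)^km_k=2m_0-2m_1+m_2$.

**Fact 3** ([DR, Theorem 2.1]). The complex $(K^\bullet,d)$ has cohomology $H^\bullet(M;\mathbb C)$.

**Fact 4** ([Bo]; for differential forms see [CD, Appendix B] and [CP, §6]). Let $X_\tau$ be a smooth family of Anosov vector fields. Fix a closed disc centred at $0$ that contains no nonzero resonance of $X_0$. Let $\Pi_\tau$ be the sum of the residues for $X_\tau$ in this disc. For small $\tau$, the rank of $\Pi_\tau$ in each degree is constant.

Moreover, for smooth $f$ and large $r$, the map $\tau\mapsto\Pi_\tau f$ is continuous near $0$ with values in a $\tau$-independent anisotropic Sobolev space $\mathcal H_r$. This space lies in $H^{-r}$ and is microlocally equal to $H^r$ near $E_s^*(X_0)$.

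A current $w$ with wavefront set in $E_s^*(X_0)$ lies in the dual of $\mathcal H_r$ for large $r$. So for any smooth family of differential operators $P_\tau$, moving $P_\tau$ onto $w$ shows that
$$\tau\longmapsto\int_M(P_\tau\Pi_\tau f)\wedge w\quad\text{is continuous at }0. \tag{2}$$
The product is defined because $E_u^*(X_\tau)$ is close to $E_u^*(X_0)$.

**Lemma 2.** *If $m_0=1$, then $C:=R^1\cap\ker d$ has dimension $b$, and $m_2\ge m_1+2$.*

*Proof.* We have $K^0=\mathbb C$. By Fact 3, the closed elements of $K^1=R^1\oplus\mathbb C\alpha$ form a space of dimension $b$. If $u+c\alpha$ is such an element, then
$$0=\int_M(u+c\alpha)\wedge(d\alpha)^2=c\int_M\alpha\wedge(d\alpha)^2,$$
so $c=0$. This proves the first claim.

By (1), $d$ is injective on $\alpha\wedge R^1\subset K^2$. Fact 3 now gives
$$m_2+m_1=\dim K^2=\dim dK^1+b_2(M)+\dim dK^2\ge(m_1+1-b)+(b+1)+m_1.\qquad\square$$

## 3. Nonvanishing at infinity

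This section uses no resonance theory. Write $\Sigma=\Gamma\backslash\mathbb H^3$, and use the model
$$\mathbb H^3=\{(x_0,x')\in\mathbb R\times\mathbb R^3:x_0^2-|x'|^2=1,\ x_0>0\},$$
with sphere at infinity $S^2$. For $\nu\in S^2$, the Busemann function is $\beta_\nu(x)=\log(x_0-x'\cdot\nu)$. The field $-\nabla\beta_\nu$ is the unit vector field pointing towards $\nu$, and $\Delta\beta_\nu=2$, where $\Delta=\operatorname{div}\nabla$.

Let $\mu$ be a $\Gamma$-invariant 2-current on $S^2$, that is, an invariant continuous functional on $C^\infty(S^2)$. Put
$$U(x)=\langle\mu,\ \nu\mapsto\beta_\nu(x)\rangle.$$
The smooth vector field $\nabla U$ descends to $\Sigma$ and has constant divergence $2\langle\mu,1\rangle$. Since $\Sigma$ is closed,
$$\langle\mu,1\rangle=0,\qquad\Delta U=0. \tag{3}$$

For $f\in C_c^\infty(\mathbb H^3)$, let $If(\nu,\nu')$ be the integral of $f$ over the geodesic with endpoints $\nu,\nu'$. This defines a smooth function on $S^2\times S^2$ that vanishes near the diagonal.

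**Proposition 3.** *Let $\mu$ be a real $\Gamma$-invariant 2-current on $S^2$. If $\langle\mu\otimes\mu,If\rangle=0$ for all $f\in C_c^\infty(\mathbb H^3;\mathbb R)$, then $\mu=0$.*

*Proof.* Define
$$q(x,\nu,\nu')=\tfrac12\bigl(1-\langle\nabla\beta_\nu(x),\nabla\beta_{\nu'}(x)\rangle\bigr)\in[0,1].$$
This function is smooth on all of $\mathbb H^3\times S^2\times S^2$ and invariant under isometries. Hence the functions
$$\Phi_N(x)=\langle\mu\otimes\mu,\ q(x,\cdot,\cdot)^N\rangle,\qquad N=1,2,\dots,$$
are smooth and descend to $\Sigma$. By (3), $\Phi_1=-\frac12|\nabla U|^2$.

For $\nu\ne\nu'$, let $r$ be the distance from $x$ to the geodesic with endpoints $\nu,\nu'$. The formula for the angle of parallelism gives $q=\cosh^{-2}r$. On functions of $r$, the Laplacian is $\partial_r^2+(\coth r+\tanh r)\partial_r$. Therefore
$$\Delta q^N=4N(N-1)q^N-4N^2q^{N+1}.$$
By continuity this holds everywhere, and so
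$$\Delta\Phi_N=4N(N-1)\Phi_N-4N^2\Phi_{N+1}. \tag{4}$$

*Step 1: some $\Phi_N$ vanishes.* Let $k$ be the order of the distribution $\mu\otimes\mu$, and fix $x$. For $h\in C^\infty([0,1];\mathbb R)$ vanishing near $0$, set
$$f(y)=\rho\,h(\rho),\qquad\rho=\cosh^{-2}d(x,y).$$
Then $f\in C_c^\infty(\mathbb H^3)$. Along a geodesic at distance $r$ from $x$ we have $\cosh d(x,y)=\cosh r\cosh t$, where $t$ is arclength from the nearest point. Substituting $s=\tanh t$ gives
$$If=q\int_{-1}^1h\bigl(q(1-s^2)\bigr)\,ds.$$
Take $h(\rho)=\rho^{k+1}\chi(\rho/\delta)$, where $\chi$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$. As $\delta\to0$, we have $h\to\rho^{k+1}$ in $C^k([0,1])$. Thus $If\to c\,q^{k+2}$ in $C^k(S^2\times S^2)$, with $c>0$. The hypothesis gives $\Phi_{k+2}(x)=0$. Since $x$ was arbitrary, $\Phi_{k+2}=0$.

*Step 2: descent.* If $N\ge2$ and $\Phi_{N+1}=0$, then (4) forces $\Phi_N=0$, because $\Delta$ has no positive eigenvalue on $\Sigma$. By induction, $\Phi_2=0$. Then (4) gives $\Delta\Phi_1=0$, so $|\nabla U|$ is constant.

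*Step 3: the constant is zero.* This is a special case of Cartan's identity for isoparametric surfaces [Ca]; here is the argument. Suppose, after scaling, that $|\nabla U|=1$. The Hessian $A$ of $U$ is trace-free and kills $\nabla U$. Bochner's formula gives $|A|^2=-\operatorname{Ric}(\nabla U,\nabla U)=2$. So a level surface of $U$ has principal curvatures $1$ and $-1$. By the Gauss equation, its curvature is $-2$.

Take a local orthonormal frame of this surface with $Ae_1=e_1$ and $Ae_2=-e_2$. Write $\nabla e_1=\omega\otimes e_2$ for the induced connection. The Codazzi equation $(\nabla_{e_1}A)e_2=(\nabla_{e_2}A)e_1$ reads $2\omega(e_1)e_1=2\omega(e_2)e_2$. So $\omega=0$ and the surface is flat, a contradiction.

*Step 4: conclusion.* Now $U$ is constant. By (3), $U=\langle\mu,\log(1-y\cdot\nu)\rangle$, where $y=x'/x_0$ ranges over the unit ball. Differentiating at $y=0$ shows that $\mu$ kills all nonconstant monomials in $\nu$. It also kills constants. Polynomials are dense in $C^\infty(S^2)$, so $\mu=0$. $\square$

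## 4. The hyperbolic metric

In this section $g=g_0$.

### 4.1. Weight spaces

Let $G=PSL_2(\mathbb C)$, and let $T$ be its diagonal circle subgroup. Then $M=\Gamma\backslash G/T$. The geodesic flow lifts to the frame flow on $\Gamma\backslash G$, which is right multiplication by $\operatorname{diag}(e^{t/2},e^{-t/2})$. Write the Maurer–Cartan form and its structure equations as
$$\begin{pmatrix}\theta/2&\xi\\ \eta&-\theta/2\end{pmatrix},\qquad d\theta=-2\xi\wedge\eta,\quad d\xi=-\theta\wedge\xi,\quad d\eta=\theta\wedge\eta.$$
Let $H,E,F$ be the holomorphic vector fields dual to $\theta,\xi,\eta$. They commute with $\bar H,\bar E,\bar F$, and
$$[H,E]=E,\qquad[H,F]=-F,\qquad[E,F]=2H.$$
We have $X=H+\bar H$ and $\alpha=\operatorname{Re}\theta$. The circle $T$ is generated by $i(H-\bar H)$. The pullback of $E_u^*$ is spanned by $\operatorname{Re}\xi$ and $\operatorname{Im}\xi$.

For $j,k\in\{-1,0,1\}$, let $V_{j,k}$ be the space of distributions $f$ on $\Gamma\backslash G$, with wavefront set in this pullback, such that
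$$(H-j)f=(\bar H-k)f,\qquad(H-j)^\ell f=0\ \text{ for some }\ell.$$
The operators $E$ and $F$ raise and lower $j$ by one. The operators $\bar E$ and $\bar F$ do the same to $k$. Complex conjugation exchanges $V_{j,k}$ and $V_{k,j}$.

Give $\xi,\eta,\bar\xi,\bar\eta$ the weights $(1,0),(-1,0),(0,1),(0,-1)$. A wedge monomial $\omega$ in these forms, of total weight $(j,k)$, satisfies $\mathcal L_H\omega=-j\omega$ and $\mathcal L_{\bar H}\omega=-k\omega$. So $f\omega$ descends to $M$ exactly when $(H-j)f=(\bar H-k)f$, and in that case $\mathcal L_X(f\omega)=2((H-j)f)\,\omega$. It follows that $R^\bullet$ is the direct sum of the spaces $V_{j,k}\,\omega$ over these monomials.

By Fact 1, $V_{j,k}$ is the range of the residue at $s=0$ of
$$f\longmapsto\int_0^\infty e^{(j+k-s)t}f\circ\varphi_{-t}\,dt, \tag{5}$$
acting on $\mathcal E_{j-k}=\{f\in C^\infty(\Gamma\backslash G):(H-\bar H)f=(j-k)f\}$.

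**Lemma 4.** *(i) $V_{0,0}=\mathbb C$, and every other $V_{j,k}$ with $j+k\le0$ is zero.*

*(ii) The Casimir operator $\Omega=H(H-1)+EF$ is diagonalizable on each $V_{j,k}$.*

*Proof.* (i) If $j+k<0$, the integral (5) converges near $s=0$. Suppose $j+k=0$. The frame flow is ergodic [Mo], so by the mean ergodic theorem $s$ times (5) tends in $L^2$ to the mean of $f$ as $s\downarrow0$. The residue is therefore this mean, which vanishes on $\mathcal E_{j-k}$ unless $j=k$.

(ii) The operator $\Omega$ commutes with all six vector fields, and its formal adjoint is $\bar\Omega$. The symmetric elliptic operator $L=H\bar H+E\bar E+F\bar F$ commutes with $H-\bar H$, $\Omega$ and $\bar\Omega$. So $\Omega$ is normal on each of the finite-dimensional eigenspaces of $L$ in $\mathcal E_{j-k}$.

Eigenfunction expansions for $L$ converge in $C^\infty$, so eigenvectors of $\Omega$ span a dense subspace of $\mathcal E_{j-k}$. The residue of (5) is continuous, has finite rank and commutes with $\Omega$. Its range is therefore spanned by eigenvectors of $\Omega$. $\square$

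Part (i) gives $m_0=1$ and
$$R^1=V_{1,0}\,\xi\oplus V_{0,1}\,\bar\xi,\qquad R^2=V_{1,1}\,\xi\wedge\bar\xi\ \oplus\ \mathbb C\,\xi\wedge\eta\ \oplus\ \mathbb C\,\bar\xi\wedge\bar\eta. \tag{6}$$

### 4.2. Multiplicities

Let $p_\pm:S\mathbb H^3=G/T\to S^2=\mathbb{CP}^1$ be the forward and backward endpoint maps. On $G$, the map $p_-$ is $\gamma\mapsto\gamma\cdot0$. It is a holomorphic submersion whose fibres are connected and have tangent spaces $\ker\xi$. So a current is a pullback under $p_-$ exactly when it and its differential involve only $\xi$ and $\bar\xi$.

Let $\mathcal I^k$ be the space of $\Gamma$-invariant $k$-currents on $S^2$. Their pullbacks descend to $M$, are horizontal and flow-invariant, and have wavefront set in $E_u^*$. Thus $p_-^*$ embeds $\mathcal I^k$ in $R^k$.

Define $\star$ on $R^1$ by $\star(f\xi+f'\bar\xi)=-if\xi+if'\bar\xi$. It commutes with complex conjugation, and under $p_-^*$ it corresponds to the Hodge star on $S^2$.

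**Proposition 5.** *We have $R^1=p_-^*\mathcal I^1=C\oplus\star C$. Moreover $m_1=2b$ and $m_2=2b+2$.*

*Proof. Degree one.* Let $f\in V_{1,0}$. Then $\bar Ff\in V_{1,-1}=0$. Also $Ff\in V_{0,0}$ is a constant with mean zero, so $Ff=0$. Thus $\Omega=H(H-1)$ on $V_{1,0}$. This operator is nilpotent and diagonalizable, hence zero, and $H$ is invertible there. Using conjugation for $V_{0,1}$, we obtain
$$F=\bar F=H-j=\bar H-k=0\quad\text{on }V_{j,k},\qquad(j,k)=(1,0),(0,1). \tag{7}$$
The structure equations now give
$$d(f\xi)=(\bar Ef)\,\bar\xi\wedge\xi\qquad(f\in V_{1,0}). \tag{8}$$
By (6), (8) and its conjugate, $R^1=p_-^*\mathcal I^1$.

By Hodge theory on $S^2$, every 1-current is uniquely $c+\star c'$ with $c,c'$ closed. Also, $c\mapsto d{\star c}$ is a bijection from closed 1-currents to 2-currents of integral zero. Both statements are $\Gamma$-equivariant, because $\Gamma$ acts holomorphically. The first gives $R^1=C\oplus\star C$, so $m_1=2b$ by Lemma 2. The second, together with (3), gives $\dim\mathcal I^2=b$.

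*Degree two.* Let $f\in V_{1,1}$. Then $Ff\in V_{0,1}$, so (7) gives
$$FE(Ff)=(EF-2H)Ff=0.$$
Hence $(EF)^2=0$ on $V_{1,1}$. So $\Omega$ is a sum of two commuting nilpotent operators on this space, and it vanishes by Lemma 4(ii). Therefore $H(H-1)=-EF$. Squaring gives $(H-1)^2=0$, and so
$$\dim V_{1,1}\le2\dim\ker\bigl((H-1)|_{V_{1,1}}\bigr).$$

Let $f$ lie in this kernel, so that $Hf=\bar Hf=f$. The conjugate identity $\bar H(\bar H-1)=-\bar E\bar F$ gives $\bar E\bar Ff=0$. By (8), $(\bar Ff)\xi$ is closed. Since $\star$ multiplies it by $-i$, it lies in $C\cap\star C=0$. Thus $\bar Ff=0$, and likewise $Ff=0$.

It follows that $f\,\xi\wedge\bar\xi$ is closed, so it belongs to $p_-^*\mathcal I^2$. The kernel therefore has dimension at most $b$. By (6), $m_2\le2b+2$. Lemma 2 gives the reverse inequality. $\square$

Fact 2 now yields $m_R(g_0)=2-4b+(2b+2)=4-2b$. **This proves part 1 of Theorem 1.**

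### 4.3. Two bilinear forms

The flip $J(x,v)=(x,-v)$ lifts to right multiplication by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, which sends $\theta$ to $-\theta$. It reverses $\alpha$, $X$ and the orientation of $M$, and it exchanges $E_u^*$ and $E_s^*$.

Regard $a\in C^\infty(\Sigma;\mathbb R)$ as a function on $M$. For $u,v\in R^1$ put
$$B(u,v)=\int_M\alpha\wedge d\alpha\wedge u\wedge J^*v,\qquad S_a(u,v)=\int_Ma\,\alpha\wedge du\wedge J^*dv.$$
Pulling the integrands back by $J$ shows that both forms are symmetric.

**Lemma 6.** *The form $B$ is nondegenerate on $R^1$, and $B(\star C,C)=0$.*

*Proof.* For smooth 1-forms $f,f'$ we have $B(\varphi_{-t}^*f,f')=B(f,\varphi_{-t}^*f')$. So the residue $\Pi$ at $0$ satisfies $B(\Pi f,f')=B(f,\Pi f')$. By continuity, this extends to $f\in\mathcal D'_{E_u^*}$. If $u\in R^1$ is $B$-orthogonal to $R^1$, then $B(u,f')=B(u,\Pi f')=0$ for every smooth horizontal $f'$. Hence $u=0$.

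The form $\psi=-d\operatorname{Im}\theta=i(\bar\xi\wedge\bar\eta-\xi\wedge\eta)$ descends to $M$. Since $d\alpha=-\xi\wedge\eta-\bar\xi\wedge\bar\eta$, we have
$$d\alpha\wedge\psi=0,\qquad d\alpha\wedge\star u=\psi\wedge u\quad(u\in R^1).$$
In particular $\alpha\wedge\psi$ is closed. It is also $J$-invariant.

Let $c,c'\in C$. Write $c=\pi^*\sigma+d\phi$ and $c'=\pi^*\sigma'+d\phi'$, with $\sigma,\sigma'$ smooth closed forms on $\Sigma$. Since $d$ is elliptic on functions, $\phi,\phi'\in\mathcal D'_{E_u^*}$. By Stokes' theorem,
$$B(\star c,c')=\int_M\alpha\wedge\psi\wedge c\wedge J^*c'=\int_M\alpha\wedge\psi\wedge\pi^*(\sigma\wedge\sigma').$$
The last integrand is $J$-invariant and $J$ reverses orientation, so the integral is zero. $\square$

## 5. Perturbation

Let $g_\tau$ be a smooth family of metrics through $g_0$, with $\tau$ small. Write $\alpha_\tau$, $X_\tau$ and $m_k(\tau)$ for the associated objects on $M$. Symbols without $\tau$ refer to $g_0$.

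Let $W_\tau^k$ be the space of $k$-currents in the range of $\Pi_\tau$ that are horizontal for $X_\tau$. In degree $k$, that range is $W_\tau^k\oplus\alpha_\tau\wedge W_\tau^{k-1}$. By Fact 4 and induction on $k$,
$$\dim W_\tau^k=m_k(0).$$
In particular $W_\tau^0=\mathbb C$ and $W_\tau^4=\mathbb C(d\alpha_\tau)^2$, so $m_0(\tau)=1$.

The horizontal part of the differential,
$$D_\tau w=dw-\alpha_\tau\wedge\mathcal L_{X_\tau}w,$$
commutes with $\mathcal L_{X_\tau}$ and maps $W_\tau^1$ to $W_\tau^2$.

**Proposition 7.** *For all small $\tau$, we have $m_R(g_\tau)=4-m_1(\tau)$ and $b\le m_1(\tau)\le2b$.*

*Proof.* If $w\in W_\tau^1$ and $D_\tau w=0$, then $d(\alpha_\tau\wedge\mathcal L_{X_\tau}w)=0$, so $\mathcal L_{X_\tau}w=0$ by (1). Thus $D_\tau$ is injective on the generalized eigenspaces with nonzero eigenvalue. Comparing the total dimensions of these spaces in $W_\tau^1$ and $W_\tau^2$ gives
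$$2b-m_1(\tau)\le2b+2-m_2(\tau).$$
Together with Lemma 2, this gives $m_2(\tau)=m_1(\tau)+2$. The formula follows from Fact 2. The bounds follow from Lemma 2 and $\dim W_\tau^1=2b$. $\square$

Now take $g_\tau=e^{-2\tau a}g_0$. The identification of unit tangent bundles is $v\mapsto e^{\tau a}v$, so $\alpha_\tau=e^{-\tau a}\alpha$.

**Proposition 8.** *If $S_a$ is nondegenerate on $\star C$, then $m_1(\tau)=b$ for all small $\tau\ne0$.*

*Proof.* Let $w\in W_\tau^1$. Then $d\alpha_\tau\wedge D_\tau w\in W_\tau^4$ is a constant multiple of $(d\alpha_\tau)^2$. The constant is zero, because
$$\int_M\alpha_\tau\wedge d\alpha_\tau\wedge D_\tau w=\int_M\alpha_\tau\wedge d\alpha_\tau\wedge dw=\int_M(d\alpha_\tau)^2\wedge w=0.$$
Hence
$$d\alpha_\tau\wedge dw=\alpha_\tau\wedge d\alpha_\tau\wedge\mathcal L_{X_\tau}w. \tag{9}$$

Let $v\in R^1$. By (8), $dv$ is a multiple of $\xi\wedge\bar\xi$, so $d\alpha\wedge dv=0$. Thus $\alpha\wedge J^*dv$ is closed, and $\int_M\alpha\wedge dw\wedge J^*dv=0$. Wedge (9) with $J^*v$, integrate by parts, and subtract this vanishing integral. We obtain the exact identity
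$$\int_M\alpha_\tau\wedge d\alpha_\tau\wedge\mathcal L_{X_\tau}w\wedge J^*v=\int_M(\alpha_\tau-\alpha)\wedge dw\wedge J^*dv. \tag{10}$$

For $u\in R^1$, choose a smooth form $f_u$, linear in $u$, with $\Pi_0f_u=u$. Put
$$u_\tau=\iota_{X_\tau}(\alpha_\tau\wedge\Pi_\tau f_u)\in W_\tau^1,\qquad B_\tau(u,v)=\int_M\alpha_\tau\wedge d\alpha_\tau\wedge u_\tau\wedge J^*v.$$
Then $u_0=u$, and $B_\tau\to B$ by (2). Since $B$ is nondegenerate, the map $u\mapsto u_\tau$ is injective for small $\tau$. It is therefore an isomorphism $R^1\to W_\tau^1$.

Let $A_\tau$ be the endomorphism of $R^1$ that corresponds to $\mathcal L_{X_\tau}$ under this isomorphism. By (10) and (2),
$$B_\tau(\tau^{-1}A_\tau u,v)=\int_M\frac{e^{-\tau a}-1}{\tau}\,\alpha\wedge du_\tau\wedge J^*dv\ \longrightarrow\ -S_a(u,v)\qquad(\tau\to0).$$
So $\tau^{-1}A_\tau$ converges to the matrix $-B^{-1}S_a$.

By Lemma 6, $B$ is block diagonal on $C\oplus\star C$. The form $S_a$ vanishes when either argument lies in $C$. The limit matrix is therefore the direct sum of zero on $C$ and an invertible map on $\star C$.

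By continuity of eigenvalues, $A_\tau$ has at least $b$ nonzero eigenvalues for small $\tau\ne0$, counted with algebraic multiplicity. Hence $m_1(\tau)\le b$, and Proposition 7 gives equality. $\square$

## 6. Genericity

If $b=0$, Proposition 7 proves part 2 with $\mathscr O=C^\infty(\Sigma;\mathbb R)$. Assume $b>0$. Let $Z$ be the space of real elements of $\star C$. Its complexification is $\star C$, and each $S_a$ is a real symmetric form on $Z$. Define
$$\mathscr O=\{a\in C^\infty(\Sigma;\mathbb R):\det(S_a|_Z)\ne0\}.$$
This set is open. By Propositions 7 and 8, every $a\in\mathscr O$ satisfies the conclusion of part 2. It remains to prove that $\mathscr O$ is dense.

Let $0\ne u\in Z$. By Proposition 5, $du$ lifts to $p_-^*\mu$ for a nonzero real $\mu\in\mathcal I^2$. Then $J^*du$ lifts to $p_+^*\mu$. Given $f\in C_c^\infty(\mathbb H^3;\mathbb R)$, put $a=\sum_{\gamma\in\Gamma}f\circ\gamma$.

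The map $(p_-,p_+)$ fibres $S\mathbb H^3$ over the complement of the diagonal in $S^2\times S^2$. Its fibres are the flow lines, on which $\alpha$ is arclength. Unfolding and integrating along these fibres gives
$$S_a(u,u)=\int_{S\mathbb H^3}f\,\alpha\wedge p_-^*\mu\wedge p_+^*\mu=\pm\langle\mu\otimes\mu,If\rangle.$$
By Proposition 3,
$$\text{for every }0\ne u\in Z\text{ there is }a\text{ with }S_a(u,u)\ne0. \tag{11}$$

Choose $a_0$ so that $S_{a_0}|_Z$ has maximal rank, and let $Z'$ be a complement to its kernel. Suppose the kernel contains some $u\ne0$. By (11), choose $a_1$ with $S_{a_1}(u,u)\ne0$. Then
$$\det\bigl(S_{a_0+ta_1}|_{Z'\oplus\mathbb Ru}\bigr)=t\,S_{a_1}(u,u)\det(S_{a_0}|_{Z'})+O(t^2).$$
This is nonzero for small $t\ne0$, which contradicts maximality. So $a_0\in\mathscr O$.

Finally, for any $a$, the polynomial $t\mapsto\det(S_{a+ta_0}|_Z)$ has leading coefficient $\det(S_{a_0}|_Z)\ne0$. Hence $a+ta_0\in\mathscr O$ for all but finitely many $t$, and $\mathscr O$ is dense. **This proves part 2 of Theorem 1.** $\square$
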